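\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\rn{\mathbb R^n}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\mm{\mathfrak m}

\begin{document}

\title[Nonlocal Sobolev embeddings without convexity]{Optimal Sobolev embeddings for nonlocal energies without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal Orlicz target and the optimal rearrangement-invariant target are determined for the Sobolev embeddings associated with an arbitrary isotropic nonlocal energy in $\rn$, $n\ge2$, evaluated at derivatives of any order. The integrand need only be non-decreasing in the increment. No convexity or growth condition is imposed, and the dependence on the distance is merely measurable. These results follow from a two-sided estimate for decreasing rearrangements, with constants independent of the integrand. In particular, the optimal fractional Orlicz--Sobolev embeddings are extended from Young functions to all non-decreasing functions. For orders $s>1$, the critical growth $t^{1/(1+\{s\})}$ then emerges.
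\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the optimal targets in Sobolev inequalities for all isotropic nonlocal energies whose integrand is monotone in the increment. The model for these energies is the fractional Orlicz functional
\begin{equation}\label{frac}
\int_{\rn}\int_{\rn}A\left(\frac{|v(x)-v(y)|}{|x-y|^\sigma}\right)\frac{dx\,dy}{|x-y|^n},
\end{equation}
where $\sigma\in(0,1)$ and $A$ is a Young function. Denote by $|v|_{\sigma,A}$ the corresponding Luxemburg seminorm. Let $s\in(0,n)\setminus\N$ have integer part $[s]$ and fractional part $\{s\}$. For $A$ of subcritical growth, Alberico, Cianchi, Pick and Slav\'ikov\'a \cite[Theorems 6.1, 6.2, 7.1 and 7.2]{ACPS1} proved that
\begin{equation}\label{acps}
\|u\|_{L^{A_{n/s}}(\rn)}\le C\|u\|_{L(\widehat A,\frac ns)(\rn)}\le C'\big|\nabla^{[s]}u\big|_{\{s\},A}
\end{equation}
for functions $u$ that decay at infinity together with their derivatives. They showed that the first norm is optimal among Orlicz norms, and the second among rearrangement-invariant norms. The functions $A_{n/s}$ and $\widehat A$ originate in Cianchi's work on integer-order spaces, see \cite{Ci}. Supercritical Young functions were then treated in \cite{ACPS2}, where every embedding of this kind is also reduced to a one-dimensional Hardy inequality. Both papers depend on two features of \eqref{frac}: the function $A$ is convex, and the distance enters through a power.

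Other kernels have mostly been considered for energies that are homogeneous in $u$. Embeddings into Orlicz spaces for $p$-L\'evy kernels, under growth conditions, are due to Foghem \cite{Fo}. For $p=2$, Arora and Jarohs \cite{AJ} have recently found the optimal Orlicz target on bounded sets, under two growth conditions on a kernel that need not be radial. We refer to \cite{BeS} for $p=1$, and to \cite{CdP} for products of a kernel and a convex function. For Besov and Calder\'on spaces of generalized smoothness, optimal targets were derived from a description of the cone of decreasing rearrangements by Netrusov \cite{Ne} and by Gol'dman and Kerman \cite{GK}. We adopt their point of view.

Our purpose is to dispense with both features of \eqref{frac}. We consider the energies
\begin{equation}\label{J}
J_\Phi(v)=\int_{\rn}\int_{\rn}\Phi\big(|x-y|,|v(x)-v(y)|\big)\frac{dx\,dy}{|x-y|^n},
\end{equation}
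where $\Phi$ is any Borel function with values in $[0,\infty]$ such that $\Phi(\ell,\cdot)$ is non-decreasing and vanishes at $0$. Let $n\ge2$ and let $m\ge0$ be an integer. Our main result, Theorem \ref{T:main}, provides a functional $F_m$ on non-increasing step functions of one variable with the following property. For each $M>0$, the families
\[
\{u^*:\ J_\Phi(\nabla^mu)\le M\}\qquad\text{and}\qquad\{F_m\le M\}
\]
dominate each other, up to increasing limits, and up to a dilation and a factor that depend only on $n$ and $m$. Here $u^*$ is the decreasing rearrangement of $u$. It follows that an optimal rearrangement-invariant target and an optimal Orlicz target exist as soon as there is any target in the respective class. Both are expressed in terms of $F_m$ in Theorems \ref{T:ri} and \ref{T:orlicz}.

The answer takes a closed form in two situations. The first is when $\Phi(\ell,\cdot)$ is convex, and also doubling if $m=0$. By Theorem \ref{T:convex}, every embedding is then equivalent to a Hardy inequality in the Musielak--Orlicz space on $(0,\infty)$ built upon
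\begin{equation}\label{Psi}
\Psi(r,t)=\int_0^\infty\Phi\big(\ell,\,t\min\{1,\ell r^{-1/n}\}\big)\frac{d\ell}{\ell}.
\end{equation}
The second is that of the functional \eqref{frac}, with $A$ merely non-decreasing. By Theorem \ref{T:frac}, the formula of \cite{ACPS1} for the Orlicz target remains optimal, provided that $A$ is replaced by
\begin{equation}\label{G}
G(t)=\begin{cases}\overline A(t)&\text{if $s<1$,}\\[2pt]
\displaystyle\inf_{0<\varepsilon\le1}\varepsilon\,\overline A\big(\varepsilon^{-1-\{s\}}t\big)&\text{if $s>1$,}\end{cases}
\qquad\text{where}\quad \overline A(t)=\int_0^tA(\tau)\frac{d\tau}\tau .
\end{equation}
For a Young function, $G$ is equivalent to $A$, and \eqref{acps} is recovered. In general it is not. For instance, if $n\ge2$, $s>1$ and $A(t)=t^p$ with $0<p<n/s$, then the Sobolev inequality holds if and only if $p\ge1/(1+\{s\})$. This range includes orders $s>n$, which are excluded for convex $A$ by \cite{ACPS2}.

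Symmetrization, extension to a half-space, Jensen's inequality and iteration in the order of smoothness, on which \cite{ACPS1} rests, are not at our disposal. We argue instead along segments. The key point is Lemma \ref{L:pack}, which selects segments of all dyadic lengths with bounded overlap, so that no portion of the energy is used at too many scales. Several ingredients are borrowed. Lemma \ref{L:point} is a pointwise inequality in the spirit of Haj\l asz \cite{Ha}. The subdivision of segments is a familiar device for non-convex nonlocal functionals, see \cite{BN}. Long-range interactions are estimated as in Savin and Valdinoci \cite{SV}, and Lemma \ref{L:layers} uses a variant of Maz'ya's truncation \cite{Ma}. Lemma \ref{L:median} adapts the self-correction argument for polynomials of Rubinfeld and Sudan \cite{RS}. The higher-order trial functions are not radial, and are made of box splines \cite{dBHR}. Anisotropic integrands, domains other than $\rn$, and the exact values of the constants are not addressed.

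Section \ref{S:spaces} fixes the notation. The main theorem is stated in Section \ref{S:main}, which also contains the lemmas common to all orders. Its proof occupies Section \ref{S:zero} for $m=0$ and Section \ref{S:higher} for $m\ge1$. Optimal targets are derived in Section \ref{S:emb}, and Section \ref{S:frac} returns to the functional \eqref{frac}.

\section{Orlicz spaces and rearrangement-invariant spaces}\label{S:spaces}

We write $\B_\varrho$ for the ball of radius $\varrho$ centered at $0$ in $\rn$, and set $\omega_n=|\B_1|$ and $\Delta_hu(x)=u(x+h)-u(x)$. The conventions $1/0=\infty$ and $1/\infty=0$ are in force. Functions on $\rn$ are identified with finite-valued Borel representatives.

A \emph{growth function} is a non-decreasing function $\phi:[0,\infty)\to[0,\infty]$ with $\phi(0)=0$. Since a mean does not exceed a maximum,
\begin{equation}\label{max}
\phi\Big(\frac{t_1+\dots+t_N}{N}\Big)\le\phi(t_1)+\dots+\phi(t_N).
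\end{equation}
This inequality will be our substitute for convexity. A \emph{Young function} is a convex, left-continuous growth function which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. The associated Orlicz space is endowed with the Luxemburg norm.

Let $\M_d$ be the set of measurable functions $u:\rn\to\R$ such that $|\{|u|>t\}|<\infty$ for every $t>0$. For $r>0$ we set
\[
u^*(r)=\inf\{t\ge0:|\{|u|>t\}|\le r\},\qquad u^{**}(r)=\frac1r\int_0^ru^*(\varrho)\,d\varrho .
\]
If $u\in\M_d$, then $u^*$ is finite, tends to $0$ at infinity, and satisfies
\begin{equation}\label{levels}
|\{|u|>u^*(r)\}|\le r\le|\{|u|\ge u^*(r)\}|,\qquad\int_{\rn}\phi(|u|)\,dx=\int_0^\infty\phi(u^*)\,dr
\end{equation}
for every growth function $\phi$.

A \emph{rearrangement-invariant space} $X$ is a rearrangement-invariant Banach function space on $\rn$ in the sense of \cite{BS}, and $X'$ is its associate space. Recall that $X''=X$, and that $X\to Y$ if and only if $Y'\to X'$, where the arrow denotes a continuous embedding.

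More generally, a \emph{rearrangement-invariant functional} has the form $\|u\|_Y=\|u^*\|_{\overline Y}$. Here $\|\cdot\|_{\overline Y}$ acts on non-negative non-increasing functions on $(0,\infty)$, is positively homogeneous, monotone and continuous along increasing sequences, and satisfies $\|f(\cdot/\lambda)\|_{\overline Y}\le C_\lambda\|f\|_{\overline Y}$ for each $\lambda>0$. The norms of all rearrangement-invariant spaces are of this kind, and so are the Lorentz quasi-norms with arbitrary positive exponents.

\section{Nonlocal energies and their one-dimensional counterparts}\label{S:main}

A Borel function $\Phi:(0,\infty)\times[0,\infty)\to[0,\infty]$ is called \emph{admissible} if $\Phi(\ell,\cdot)$ is a growth function for every $\ell$. For a scalar or vector-valued function $v$, let $J_\Phi(v)$ be given by \eqref{J}, and set
\[
|v|_\Phi=\inf\{\lambda>0:J_\Phi(v/\lambda)\le1\}.
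\]
Let $\M^0_d=\M_d$, and $\M_d^m=\M_d\cap W^{m,1}_{\rm loc}(\rn)$ for $m\ge1$. We regard $\nabla^mu$ as a function with values in the Euclidean space $\R^{n^m}$, with $\nabla^0u=u$, and define
\[
V^{m,\Phi}_d=\{u\in\M_d^m:|\nabla^mu|_\Phi<\infty\}.
\]
No decay is required of the derivatives of $u$. Unless otherwise stated, $C$ denotes a constant depending only on $n$ and $m$, whose value may change from line to line.

We now introduce the one-dimensional functionals. For $k\in\Z$, put
\[
\phi_k(t)=\int_{2^k}^{2^{k+1}}\Phi(\ell,t)\frac{d\ell}\ell .
\]
A \emph{profile} is a non-decreasing function $p:[0,1]\to[0,1]$ with $p(0)=0$ and $p(1)=1$. We write $p(I)=p(\beta)-p(\alpha)$ if $I=[\alpha,\beta]$, and denote by $\mathcal D_d$ the family of the $2^d$ closed dyadic intervals of length $2^{-d}$ in $[0,1]$. For $j\in\Z$ and $t\ge0$, define
\begin{align}
W_j(t;p)&=\sum_{k\le j}2^{k-j}\sum_{I\in\mathcal D_{j-k}}\phi_k\big(t\,p(I)\big),\qquad W_j(t)=\inf_pW_j(t;p),\label{W}\\
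\Psi_j(t)&=W_j(t)+\sum_{k>j}\phi_k(t),\label{Psij}\\
U_j(t)&=\inf\Big\{\sum_{l\le j}2^{l-j}\Psi_l(t_l):\ \sum_{l\le j}2^{l-j}t_l\ge t\Big\}.\label{U}
\end{align}
The last infimum is taken over finitely supported families of numbers $t_l\ge0$. Loosely speaking, $W_j(t)$ is the least mean energy of a transition of height $t$ across a layer of width $2^j$. The function $U_j$ accounts for the possibility that a derivative with mean value $t$ concentrates in thinner layers. Each of $W_j$, $\Psi_j$ and $U_j$ is a growth function.

Let $\mathcal S$ be the set of non-increasing real sequences $a=\{a_j\}_{j\in\Z}$ that tend to $0$ as $j\to+\infty$. For $a\in\mathcal S$ we write
\[
D_j=a_j-a_{j+1},\qquad f_a(r)=a_j\quad\text{if }\ 2^{nj}\le r<2^{n(j+1)},
\]
and we call $a$ \emph{simple} if only finitely many increments $D_j$ are non-zero. Define
\begin{equation}\label{F}
F_m(a)=\begin{cases}
\displaystyle\sum_{j\in\Z}2^{nj}\Big(W_j(D_j)+\sum_{k>j}\phi_k(a_j-a_k)\Big)&\text{if $m=0$,}\\[12pt]
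\displaystyle\sum_{j\in\Z}2^{nj}\,U_j\big(2^{-mj}D_j\big)&\text{if $m\ge1$.}
\end{cases}
\end{equation}
The functional $F_m$ is non-decreasing in each increment. On discarding the increments with $|j|>N$, one sees that
\begin{equation}\label{approx}
\text{every $a\in\mathcal S$ is an increasing limit of simple sequences $a^N$ with $F_m(a^N)\le F_m(a)$.}
\end{equation}

\begin{theorem}{\rm{\bf [Two-sided rearrangement estimate]}}\label{T:main}
Let $n\ge2$ and $m\ge0$. There exists a constant $C=C(n,m)$ such that the following assertions hold for every admissible $\Phi$ and every $M\in(0,\infty)$.

\noindent{\rm (i)} If $u\in\M_d^m$ and $J_\Phi(\nabla^mu)\le M$, then there exists $a\in\mathcal S$ such that
\[
F_m(a)\le M\qquad\text{and}\qquad u^*(r)\le Cf_a(r/C)\quad\text{for $r>0$.}
\]
{\rm (ii)} If $a\in\mathcal S$ is simple and $F_m(a)\le M$, then there exists a compactly supported function $u\in W^{m,\infty}(\rn)$ such that
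\[
J_\Phi(\nabla^mu)\le M\qquad\text{and}\qquad f_a(r)\le Cu^*(r/C)\quad\text{for $r>0$.}
\]
\end{theorem}

\begin{remark}
The theorem fails for $n=1$. Take $m=0$ and $\Phi(\ell,t)=\varepsilon^{-1}t\,\chi_{(1,e^\varepsilon)}(\ell)$, with $\varepsilon<\log2$. Then $\phi_0(t)=t$ and $F_0(a)\ge a_0$, so that (i) would give $u^*(C)\le CM$. If $u$ is the characteristic function of $\bigcup_{i=1}^{N^2}(i,i+\frac1N)$, then $u^*=1$ on $(0,N)$, whereas $J_\Phi(u)\to4/N$ as $\varepsilon\to0$. The functional \eqref{frac} on the line is covered by Theorem \ref{T:frac}.
\end{remark}

Multiplicative constants in front of the energies can be removed by a dilation. Given $N\in\N$, set $u_N(x)=N^{-m-1}u(Nx)$ and $v=\nabla^mu$. Then
\[
|\Delta_h\nabla^mu_N(x)|\le\frac1N\sum_{i=0}^{N-1}|\Delta_hv(Nx+ih)|,
\]
and \eqref{max} yields
\begin{equation}\label{dil}
J_\Phi(\nabla^mu_N)\le N^{1-n}J_\Phi(\nabla^mu),\qquad u_N^*(r)=N^{-m-1}u^*(N^nr).
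\end{equation}
Theorem \ref{T:main} is therefore a consequence of the following two assertions.

\smallskip
\noindent{\bf (I)} \emph{If $u\in\M^m_d$ and $J_\Phi(\nabla^mu)<\infty$, then there exists $a\in\mathcal S$ such that $u^*\le Cf_a$ and $F_m(a)\le CJ_\Phi(\nabla^mu)$.}

\smallskip
\noindent{\bf (II)} \emph{If $a$ is simple and $F_m(a)\le M$, then there exists a compactly supported $u\in W^{m,\infty}(\rn)$ such that $J_\Phi(\nabla^mu/C)\le CM$ and $u\ge a_j$ a.e.\ in $\B_{2^j}$ for every $j$.}

\smallskip
\noindent Indeed, fix $N$ with $CN^{1-n}\le1$. Part (i) follows on applying (I) to $u_N$. The function in (II) satisfies $f_a(r)\le u^*(2^{-n}\omega_nr)$, and hence $u_N/C$ has the properties required in Part (ii).

The remainder of this section contains the tools for (I). Given a function $v$, set
\[
e_k[v](x)=\frac1{\omega_n2^{nk}}\int_{\B_{2^{k+1}}}\phi_k\big(\tfrac12|\Delta_zv(x)|\big)\,dz,\qquad e[v]=\sum_{k\in\Z}e_k[v].
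\]
These are Borel functions, defined at every point of $\rn$.

\begin{lemma}\label{L:point}
Let $n\ge2$. Then
\begin{equation}\label{eL1}
\int_{\rn}e[v]\,dx\le CJ_\Phi(v).
\end{equation}
Moreover, if $|x-y|\le2^j$ and $|v(x)-v(y)|\ge4t>0$, then
\begin{align}
\phi_k(t)&\le e_k[v](x)+e_k[v](y)\qquad\text{for $k\ge j$,}\label{point}\\
W_j(t)&\le2\sum_{k\le j}2^{k-j}\sum_{i=0}^{2^{j-k}}e_k[v]\big(x+i2^{k-j}(y-x)\big).\label{chain}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega(\ell)$ be the mean of $\int_{\rn}\Phi(\ell,|\Delta_hv|)\,dx$ over the sphere $\{|h|=\ell\}$. Thus $J_\Phi(v)=n\omega_n\int_0^\infty\Omega(\ell)\frac{d\ell}\ell$. Since $n\ge2$, each $z$ with $|z|\le2\ell$ is the sum of two vectors $z_1,z_2$ of length $\ell$. By \eqref{max}, for every rotation $O$,
\[
\int_{\rn}\Phi\big(\ell,\tfrac12|\Delta_{Oz}v|\big)\,dx\le\sum_{i=1}^2\int_{\rn}\Phi\big(\ell,|\Delta_{Oz_i}v|\big)\,dx .
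\]
The mean of the right-hand side with respect to $O$ is $2\Omega(\ell)$. Integrating over $z\in\B_{2^{k+1}}$ and $\ell\in(2^k,2^{k+1})$, we obtain
\[
\int_{\rn} e_k[v]\,dx\le2^{n+1}\int_{2^k}^{2^{k+1}}\Omega(\ell)\frac{d\ell}\ell .
\]
Summation over $k$ gives \eqref{eL1}.

By \eqref{max}, $\phi_k(t)\le\phi_k(\frac12|v(x)-v(z)|)+\phi_k(\frac12|v(y)-v(z)|)$ for every $z$. Inequality \eqref{point} follows on averaging over $z\in x+\B_{2^k}$, a ball contained in $y+\B_{2^{k+1}}$.

Finally, let $g(\tau)=v(x+\tau(y-x))$, and let $g(I)$ denote the increment of $g$ on $I$. There exists a profile $p$ such that $4t\,p(I)\le|g(I)|$ for every dyadic interval $I$. Indeed, this holds for $I=[0,1]$. If it holds for an interval $I$ with halves $I'$ and $I''$, then $4t\,p(I)\le|g(I')|+|g(I'')|$. Hence $p(I)$ can be split into non-negative parts $p(I')$ and $p(I'')$ with the required property. This defines $p$ at the dyadic rationals, and we take any monotone extension. For $I\in\mathcal D_{j-k}$, the endpoints of the corresponding segment are at distance at most $2^k$. We apply \eqref{point} to them, with $t\,p(I)$ in place of $t$, and sum over $I$ and $k$ to obtain \eqref{chain}.
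\end{proof}

Denote by $\mm$ the measure $\omega_n^{-1}dx\,dh$ on $\rn\times\B_1$. For a Borel function $e\ge0$ on $\rn$, set
\[
R_je(x,h)=2^{-j}\int_0^{2^j}e(x+\tau h)\,d\tau .
\]
Each single term of the sum in the next lemma is controlled by Chebyshev's inequality. The content of the lemma is that the whole sum obeys a bound of the same order.

\begin{lemma}\label{L:pack}
Let $n\ge2$ and $\delta>0$. Assume that the numbers $\gamma_j\in[0,\infty]$ satisfy $\mm(\{R_je\ge\gamma_j\})\ge\delta2^{nj}$ for every $j$ in a set $\Lambda\subset\Z$. Then
\[
\sum_{j\in\Lambda}2^{nj}\gamma_j\le\frac{10}\delta\int_{\rn}e\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is finite. All indices below belong to $\Lambda$. Choose Borel sets $S_j\subset\{R_je\ge\gamma_j\}$ with $\mm(S_j)=\delta2^{nj}$, and define
\[
N_j(x,h)=\sum_{i<j}2^{-i}\int_{-2^j}^{2^j}\chi_{S_i}(x+\tau h,h)\,d\tau .
\]
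Since $n\ge2$,
\[
\int N_j\,d\mm=2\delta2^{nj}\sum_{i<j}2^{(n-1)(i-j)}\le2\delta2^{nj}.
\]
Thus the set $S_j'=S_j\cap\{N_j\le4\}$ has measure at least $\delta2^{nj-1}$. Put
\[
w_j(y,h)=2^{-j}\int_0^{2^j}\chi_{S_j'}(y-\tau h,h)\,d\tau\le1 .
\]
We claim that $\sum_jw_j\le5$ everywhere. Fix $(y,h)$ where the sum is positive, and let $j$ be the largest index with $w_j(y,h)>0$. Then $y=x+\tau_0h$ for some $(x,h)\in S'_j$ and $\tau_0\in[0,2^j]$. If $i<j$ and $\tau\in[0,2^i]$, then $y-\tau h=x+(\tau_0-\tau)h$ and $|\tau_0-\tau|\le2^j$. Consequently, $\sum_{i<j}w_i(y,h)\le N_j(x,h)\le4$, and the claim follows. By Fubini's theorem,
\[
\frac\delta2\sum_j2^{nj}\gamma_j\le\sum_j\int_{S_j'}R_je\,d\mm=\int e(y)\sum_jw_j(y,h)\,d\mm(y,h)\le5\int_{\rn}e\,dy .\qedhere
\]
\end{proof}

\section{Rearrangement estimates: case $m=0$}\label{S:zero}

\begin{proof}[Proof of {\rm (I)} for $m=0$]
Set $\varepsilon=4^{-n-1}\omega_n<1$ and $a_j=\frac14u^*(\varepsilon2^{nj})$. Then $a\in\mathcal S$ and $u^*\le4f_a$. Write $e_k=e_k[u]$ and $e=e[u]$. In view of \eqref{eL1}, it suffices to show that $F_0(a)\le C\int_{\rn} e\,dx$.

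We begin with the terms involving $\phi_k$. By \eqref{levels}, for each $x$ the set of those $z\in\B_{2^{k+1}}$ for which $|u(x+z)|\le4a_k$ has measure at least $\omega_n2^{nk}$. Hence $e_k(x)\ge\phi_k\big(\frac12(|u(x)|-4a_k)_+\big)$. Since $u^*\ge4a_j$ on $(\varepsilon2^{n(j-1)},\varepsilon2^{nj})$, we infer from \eqref{levels} that
\[
\int_{\rn}e_k\,dx\ge\frac\varepsilon2\sum_{j<k}2^{nj}\phi_k(a_j-a_k).
\]
Summation over $k$ gives the desired bound for these terms.

Next, fix $j$ with $D_j>0$, and a Borel set $E_j\subset\{|u|\ge4a_j\}$ of measure $\varepsilon2^{nj}$. Let $x\in E_j$. For each $\tau\in(\frac12,1)$, the inequality $|u(x+\tau2^jh)|>4a_{j+1}$ holds for a proportion at most $4^n\varepsilon/\omega_n=\frac14$ of the points $h\in\B_1$. Therefore, for at least one half of the points $h\in\B_1$, we have that
\[
|u(x)-u(x+\tau2^jh)|\ge4D_j
\]
for all $\tau$ in a subset of $(\frac12,1)$ of measure at least $\frac14$. Let $S_j$ be the set of the pairs $(x,h)\in E_j\times\B_1$ with this property. Then $\mm(S_j)\ge\varepsilon2^{nj-1}$.

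Given $(x,h)\in S_j$, we apply \eqref{chain} with $y=x+\tau2^jh$ and integrate in $\tau$. The reciprocals of the positive integers in an interval $[b,2b]$ have sum at most $2$, and hence
\[
\sum_{i=1}^{2^{j-k}}\int_{1/2}^1e_k(x+i\tau2^kh)\,d\tau
=\sum_{i=1}^{2^{j-k}}\frac{2^{-k}}{i}\int_{i2^{k-1}}^{i2^k}e_k(x+\tau h)\,d\tau
\le2^{1-k}\int_0^{2^j}e_k(x+\tau h)\,d\tau .
\]
We conclude that
\[
\tfrac14W_j(D_j)\le g_j(x)+4R_je(x,h)\quad\text{on $S_j$,}\qquad\text{where }\ g_j=\sum_{k\le j}2^{k-j}e_k .
\]
Thus at least one of the inequalities $g_j\ge\frac18W_j(D_j)$ and $R_je\ge\frac1{32}W_j(D_j)$ holds on a set of $\mm$-measure at least $\varepsilon2^{nj-2}$. For the indices of the first kind, $2^{nj}W_j(D_j)\le C\int g_j\,dx$, and $\sum_j\int g_j\,dx=2\int e\,dx$. Lemma \ref{L:pack} applies to the indices of the second kind. Altogether, $\sum_j2^{nj}W_j(D_j)\le C\int e\,dx$.
\end{proof}

\begin{proof}[Proof of {\rm (II)} for $m=0$]
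This proof is also valid for $n=1$. Choose profiles $p_j$ in such a way that the sum defining $F_0(a)$ does not exceed $2M$ when $W_j(D_j)$ is replaced by $W_j(D_j;p_j)$. Define $u(x)=g(|x|)$, where
\[
g(\varrho)=a_j-D_j\,p_j(2^{-j}\varrho-1)\qquad\text{for $2^j\le\varrho\le2^{j+1}$.}
\]
The function $u$ is bounded and compactly supported, and $u\ge a_j$ a.e.\ in $\B_{2^j}$.

Fix $k$, and set $\delta_i=g(i2^k)-g((i+1)2^k)$ for $i\ge1$. The difference $g(\varrho)-g(\varrho+2^{k+1})$ is at most $\delta_i+\delta_{i+1}+\delta_{i+2}$ if $i2^k\le\varrho<(i+1)2^k$. It is at most $(a_j-a_k)+\delta_1+\delta_2$ if $2^j\le\varrho<2^{j+1}$ and $j<k$. Let $2^k\le|h|<2^{k+1}$ and $\phi=\Phi(|h|,\cdot)$. On distinguishing which of the points $x$ and $x+h$ is closer to the origin, and using \eqref{max}, we obtain
\begin{align*}
\int_{\rn}\phi\big(\tfrac13|\Delta_hu|\big)\,dx&\le2\int_{\rn}\phi\Big(\frac{g(|x|)-g(|x|+2^{k+1})}3\Big)dx\\
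&\le C\sum_{j<k}2^{nj}\phi(a_j-a_k)+C2^{nk}\sum_{i\ge1}i^{n-1}\phi(\delta_i)\\
&\le C\sum_{j<k}2^{nj}\phi(a_j-a_k)+C\sum_{j\ge k}2^{nj}2^{k-j}\sum_{I\in\mathcal D_{j-k}}\phi\big(D_jp_j(I)\big).
\end{align*}
The last step holds because the numbers $\delta_i$ with $2^{j-k}\le i<2^{j-k+1}$ are precisely the numbers $D_jp_j(I)$ with $I\in\mathcal D_{j-k}$. Integration with respect to $|h|^{-n}dh$ and summation over $k$ yield $J_\Phi(u/3)\le CM$.
\end{proof}

\section{Rearrangement estimates: case $m\ge1$}\label{S:higher}

Two further lemmas are needed for (I). The first bounds $u^*$ in terms of the distribution of the higher-order differences of $u$. Medians take the place of means, which the energy does not control.

\begin{lemma}\label{L:median}
Let $q\in\N$ and $\varepsilon=\omega_n/(10q(2q)^n)$. Assume that $u\in\M_d$, and that the numbers $d_j\in[0,\infty)$ satisfy
\begin{equation}\label{dj}
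\mm\big(\{(x,h):|\Delta^q_{2^jh/q}u(x)|>d_j\}\big)\le\varepsilon2^{nj}\qquad\text{for $j\in\Z$.}
\end{equation}
Then there exists $a\in\mathcal S$ such that $u^*\le2^{q+1}f_a$ and $D_j\le d_j$ for every $j$.
\end{lemma}

\begin{proof}
Set $Z_hu(x)=\sum_{i=1}^q(-1)^{i+1}\binom qiu(x+ih)$, so that $u-Z_hu=(-1)^q\Delta_h^qu$. Since these operators commute, $Z_hu-Z_{h'}u=Z_h(u-Z_{h'}u)-Z_{h'}(u-Z_hu)$. Hence
\begin{equation}\label{comm}
|Z_hu(x)-Z_{h'}u(x)|\le\sum_{i=1}^q\binom qi\Big(|\Delta^q_{h'}u(x+ih)|+|\Delta^q_hu(x+ih')|\Big).
\end{equation}
Let $h_j$, $j\in\Z$, be independent random vectors, uniformly distributed in $\B_{2^j/q}$. For each $x$, let $g_j(x)$ be a median of the random variable $Z_{h_j}u(x)$.

For $i\ge1$, the density of $x+ih_j$ is at most $q^n2^{-nj}/\omega_n$. By \eqref{dj}, each of the $2q$ events
\[
|\Delta^q_{h_{j+1}}u(x+ih_j)|>d_{j+1},\qquad|\Delta^q_{h_j}u(x+ih_{j+1})|>d_j\qquad(1\le i\le q)
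\]
has probability at most $1/(10q)$. Owing to \eqref{comm}, $|Z_{h_j}u(x)-Z_{h_{j+1}}u(x)|\le2^q(d_j+d_{j+1})$ with probability at least $\frac45$. By independence, with probability at least $\frac14$ the variable with the larger median is not below its median and the other is not above its own. The two events intersect, and therefore
\[
|g_j(x)-g_{j+1}(x)|\le2^q(d_j+d_{j+1})\qquad\text{for every $x$.}
\]
Similarly, with probability at least $\frac9{10}$ we have $|u(x+ih_j)|\le u^*(\varepsilon2^{nj})$ for $1\le i\le q$. Thus $|g_j(x)|\le2^qu^*(\varepsilon2^{nj})$ for every $x$. Finally, $|u(x)-g_l(x)|\le d_l$ unless the event $|\Delta^q_{h_l}u(x)|>d_l$ has probability at least $\frac12$. By \eqref{dj}, the exceptional points $x$ form a set of measure at most $2\varepsilon2^{nl}\le2^{nl}$.

On setting $b_l=2^{-q-1}u^*(2^{nl})$, we deduce from these three estimates that
\begin{equation}\label{bl}
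b_l\le\sum_{i=l}^jd_i+u^*(\varepsilon2^{nj})\qquad\text{for $l\le j$.}
\end{equation}
Define $a_j=\sup_{l\le j}\big(b_l-\sum_{l\le i<j}d_i\big)$. Then $a_j\ge b_j$ and $a_{j+1}=\max\{a_j-d_j,b_{j+1}\}$. By \eqref{bl}, $a_{j+1}\le u^*(\varepsilon2^{nj})$. Hence the numbers $a_j$ are finite, tend to $0$ as $j\to+\infty$, and satisfy $0\le a_j-a_{j+1}\le d_j$.
\end{proof}

The second lemma explains the role of the functions $U_j$.

\begin{lemma}\label{L:layers}
Let $w:\rn\to\R$, $x\in\rn$ and $h\in\B_1$. Assume that the function $g(\tau)=w(x+\tau h)$ is integrable on $\Gamma=(0,2^j)$. Then, for an absolute constant $C$,
\[
U_j\Big(2^{-7-j}\inf_{c\in\R}\int_\Gamma|g-c|\,d\tau\Big)\le C\,R_j\big(e[w]\big)(x,h).
\]
\end{lemma}

\begin{proof}
Adding a constant to $w$, or changing its sign, does not affect $e[w]$. We may thus assume that $0$ is a median of $g$ on $\Gamma$, and that $\int_\Gamma|g|\le2\int_\Gamma g_+$. For $\nu\in\Z$, set
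\[
E_\nu=\{\tau\in\Gamma:2^\nu\le g(\tau)<2^{\nu+1}\},\qquad\mu_\nu=|E_\nu|,\qquad\Sigma=\sum_\nu2^\nu\mu_\nu .
\]
Then $\int_\Gamma|g|\le4\Sigma<\infty$, and we may assume that $\Sigma>0$. Call $\nu$ \emph{regular} if $\mu_\nu>0$ and $\mu_{\nu-1}+\mu_{\nu+1}\le5\mu_\nu$. The other indices contribute at most $\frac15(2+\frac12)\Sigma=\frac12\Sigma$ to $\Sigma$. Hence there is a finite set $\mathcal N$ of regular indices such that $\sum_{\nu\in\mathcal N}2^\nu\mu_\nu\ge\Sigma/4$.

Let $w_\nu(y)$ be the distance of $w(y)$ from $\R\setminus(2^{\nu-1},2^{\nu+2})$. The increments of $w_\nu$ do not exceed those of $w$ in absolute value, and at each point at most three of the functions $w_\nu$ are non-zero. Consequently,
\begin{equation}\label{tent}
\sum_\nu e[w_\nu]\le6\,e[w].
\end{equation}
Fix $\nu\in\mathcal N$, and let $E'=\{\tau\in\Gamma:w_\nu(x+\tau h)\ne0\}$. Then $\mu_\nu\le|E'|\le\min\{6\mu_\nu,2^{j-1}\}$. Let $l=l(\nu)$ be the least integer such that $2^l\ge2|E'|$. Thus
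\[
l\le j\qquad\text{and}\qquad2\mu_\nu\le2^l\le24\mu_\nu .
\]
Set $\Pi=\{(\tau,\tau')\in\Gamma^2:|\tau-\tau'|\le2^l\}$. The pairs in $\Pi$ with $\tau\in E_\nu$ and $\tau'\notin E'$ form a set of measure at least $\mu_\nu2^{l-1}\ge2^{2l}/48$. For each of them, the values of $w_\nu$ at $x+\tau h$ and $x+\tau'h$ differ by at least $2^{\nu-1}$. Inequalities \eqref{point} and \eqref{chain}, applied to these two points, bound $\Psi_l(2^{\nu-3})$ from above. We integrate this bound over the pairs in question, and use that
\[
\iint_\Pi f\big(\tau+\theta(\tau'-\tau)\big)\,d\tau\,d\tau'\le2^{l+1}\int_\Gamma f\,d\tau\qquad\text{for $f\ge0$ and $\theta\in[0,1]$.}
\]
For each $k$, the coefficients of the terms containing $e_k[w_\nu]$ add up to at most $4$. The result is
\begin{equation}\label{onelayer}
2^{l(\nu)}\Psi_{l(\nu)}(2^{\nu-3})\le384\int_\Gamma e[w_\nu](x+\tau h)\,d\tau .
\end{equation}
Let $t_l$ be the largest of the numbers $2^{\nu-3}$ with $\nu\in\mathcal N$ and $l(\nu)=l$, and let $t_l=0$ if there are none. Then
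\[
\sum_{l\le j}2^lt_l\ge\frac12\sum_{\nu\in\mathcal N}2^{l(\nu)}2^{\nu-3}\ge\frac\Sigma{32}\ge2^{-7}\int_\Gamma|g|\,d\tau .
\]
On the other hand, $\sum_l2^l\Psi_l(t_l)\le C\int_\Gamma e[w](x+\tau h)\,d\tau$, by \eqref{tent} and \eqref{onelayer}. The conclusion follows from definition \eqref{U}.
\end{proof}

\begin{proof}[Proof of {\rm (I)} for $m\ge1$]
Let $q=m+1$, and let $\varepsilon$ be as in Lemma \ref{L:median}. For $t>0$, the set where $|\Delta^q_{2^jh/q}u(x)|>t$ has $\mm$-measure at most $(q+1)|\{|u|>2^{-q}t\}|$. This quantity is finite, and tends to $0$ as $t\to\infty$. Hence there is a least number $d_j\in[0,\infty)$ fulfilling \eqref{dj}. If $d_j>0$, then the set
\[
S_j=\{(x,h):|\Delta^q_{2^jh/q}u(x)|\ge d_j\}
\]
has measure at least $\varepsilon2^{nj}$.

Set $v=\nabla^mu$ and $v_h=v\cdot h^{\otimes m}$ for $h\in\B_1$. Note that $e[v_h]\le e[v]$. Put $\varrho=2^j/q$. For a.e.\ $(x,h)$, the function $\tau\mapsto v_h(x+\tau h)$ is locally integrable and
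\[
\Delta^m_{\varrho h}u(x)=\int_{(0,\varrho)^m}v_h\big(x+(\tau_1+\dots+\tau_m)h\big)\,d\tau_1\cdots d\tau_m .
\]
We subtract this identity from the same identity at $x+\varrho h$, and obtain
\[
|\Delta^{q}_{\varrho h}u(x)|\le2\varrho^{m-1}\inf_{c\in\R}\int_0^{2^j}|v_h(x+\tau h)-c|\,d\tau\qquad\text{for a.e.\ $(x,h)$.}
\]
By Lemma \ref{L:layers}, $U_j(2^{-8-mj}d_j)\le CR_j(e[v])$ a.e.\ on $S_j$. Lemma \ref{L:pack} and inequality \eqref{eL1} now give
\[
\sum_j2^{nj}U_j\big(2^{-8-mj}d_j\big)\le CJ_\Phi(v).
\]
If $a$ is the sequence provided by Lemma \ref{L:median}, then $2^{-8}a$ has the properties stated in (I).
\end{proof}

\begin{proof}[Proof of {\rm (II)} for $m\ge1$]
The $m$-th derivatives of the trial function must concentrate in thin layers and vanish elsewhere. For this reason we start from a piecewise polynomial.

\smallskip\noindent\emph{Step 1. A box spline.}
Fix vectors $\xi_1,\dots,\xi_{n+m-1},\xi,\zeta$ in $\B_1$, any $n$ of which are linearly independent. Let $\lambda_i$ be the uniform probability measure on the segment from $0$ to $\xi_i$, and let $\beta=\lambda_1*\dots*\lambda_{n+m-1}$. This is a non-negative, bounded, compactly supported function with integral $1$.

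We have $\partial_{\xi_i}\lambda_i=\delta_0-\delta_{\xi_i}$, and any $n$ of the vectors $\xi_i$ span $\rn$. Hence each first-order derivative of a convolution of at least $n$ of the measures $\lambda_i$ is a linear combination of translates of convolutions with one factor fewer. After $m$ steps we find that
\begin{equation}\label{spline}
\nabla^m\beta=\sum_\kappa c_\kappa\,\mathcal H^{n-1}|_{P_\kappa}.
\end{equation}
Here the sum is finite, the $c_\kappa$ are constant tensors, and each $P_\kappa$ is a closed parallelotope with edges parallel to $n-1$ of the vectors $\xi_i$. Outside these sets, $\beta$ is locally a polynomial. After a translation, a dilation and a multiplication by a constant, which preserve the form of \eqref{spline}, we may therefore assume that
\[
\beta\ge1\quad\text{in $\B_4$}\qquad\text{and}\qquad P_\kappa\cap\B_4=\emptyset\quad\text{for every $\kappa$.}
\]
Let $\pi_\kappa$ be the affine function that vanishes on $P_\kappa$ and satisfies $\partial_\xi\pi_\kappa=1$. On shortening $\zeta$, we may assume that $|\partial_\zeta\pi_\kappa|\le\frac12$ for every $\kappa$. All these choices depend only on $n$ and $m$.

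\smallskip\noindent\emph{Step 2. The trial function.}
By \eqref{U}, there exist finitely many pairs $(j,l)$ with $l\le j$, numbers $t_{j,l}\ge0$ and profiles $p_{j,l}$ such that $\sum_l2^{l-j}t_{j,l}\ge2^{-mj}D_j$ for every $j$, and
\begin{equation}\label{choice}
\sum_{j,l}2^{(n-1)j+l}\Big(W_l(t_{j,l};p_{j,l})+\sum_{k>l}\phi_k(t_{j,l})\Big)\le2M .
\end{equation}
Extend $p_{j,l}$ by $0$ to the left and by $1$ to the right, and let $\mu_{j,l}$ be the distributional derivative of $\tau\mapsto p_{j,l}(2^{-l}\tau)$. It is a probability measure on $[0,2^l]$. Define $u=\sum_{j,l}u_{j,l}$, where
\[
u_{j,l}(x)=2^{(m-1)j}t_{j,l}\int_{[0,2^l]}\int_{2^l}^{2^{l+1}}\beta\big(2^{-j}(x-\varrho\xi-\tau\zeta)\big)\,d\varrho\,d\mu_{j,l}(\tau).
\]
We have $u_{j,l}\ge0$ everywhere, and $u_{j,l}\ge2^{mj}2^{l-j}t_{j,l}$ in $\B_{2^j}$. Hence $u\ge\sum_{i\ge j}D_i=a_j$ in $\B_{2^j}$. Let $Q_{\kappa,j,l}=2^jP_\kappa+[2^l,2^{l+1}]\xi$. By \eqref{spline},
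\begin{equation}\label{gradu}
\nabla^mu=\sum_{\kappa,j,l}c'_\kappa\,t_{j,l}\,\psi_{\kappa,j,l},\qquad\text{where }\ \psi_{\kappa,j,l}(x)=\mu_{j,l}\big(\{\tau:x-\tau\zeta\in Q_{\kappa,j,l}\}\big),
\end{equation}
and the tensors $c'_\kappa$ are independent of $j$ and $l$. In particular, $u$ is a compactly supported function in $W^{m,\infty}(\rn)$.

The function $\psi_{\kappa,j,l}$ takes values in $[0,1]$, and vanishes outside the set
\begin{equation}\label{supp}
\big\{x:\ 2^j\le|x|\le C2^j,\quad2^{l-1}\le2^j\pi_\kappa(2^{-j}x)\le2^{l+2}\big\}.
\end{equation}
Each point of $\rn$ belongs to at most $C$ of these sets. Thus every increment of the sum in \eqref{gradu} has at most $C$ non-zero terms. Owing to \eqref{max} and \eqref{choice}, assertion (II) will follow if we show that
\begin{equation}\label{piece}
J_\Phi(t\psi/C)\le C2^{(n-1)j+l}\Big(W_l(t;p)+\sum_{k>l}\phi_k(t)\Big),
\end{equation}
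where $\psi=\psi_{\kappa,j,l}$, $t=t_{j,l}$ and $p=p_{j,l}$.

\smallskip\noindent\emph{Step 3. Proof of \eqref{piece}.}
Let $2^k\le|h|<2^{k+1}$ and $\phi=\Phi(|h|,\cdot)$. The set \eqref{supp} has measure at most $C2^{(n-1)j+l}$, and hence
\begin{equation}\label{large}
\int_{\rn}\phi(t|\Delta_h\psi|)\,dx\le C2^{(n-1)j+l}\phi(t).
\end{equation}
This estimate will be used for $k>l$.

Assume now that $k\le l$. No facet of the parallelotope $Q=Q_{\kappa,j,l}$ is parallel to $\zeta$. Thus $Q=\bigcap_{i=1}^n\{\alpha_i\le L_i\le\gamma_i\}$, where the linear functions $L_i$ depend only on $\kappa$ and satisfy $L_i(\zeta)=1$. Consequently, $\psi(x)=\mu_{j,l}(\{\tau:\alpha(x)\le\tau\le\gamma(x)\})$, where
\[
\alpha(x)=\max_i\big(L_i(x)-\gamma_i\big),\qquad\gamma(x)=\min_i\big(L_i(x)-\alpha_i\big).
\]
Both $\alpha$ and $\gamma$ have Lipschitz constant at most $L=L(n,m)$, and increase by $\tau$ when $x$ is replaced by $x+\tau\zeta$. Therefore
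\[
|\Delta_h\psi(x)|\le\eta(\alpha(x))+\eta(\gamma(x)),\qquad\text{where }\ \eta(\tau)=\mu_{j,l}\big([\tau-2^{k+1}L,\tau+2^{k+1}L]\big).
\]
The number $\eta(\tau)$ does not exceed the sum of $p(I)$ over those $I\in\mathcal D_{l-k}$ for which $\operatorname{dist}(\tau,2^lI)\le2^{k+1}L$. There are at most $C$ such intervals, and each interval occurs for a set of $\tau$ of measure at most $C2^k$. Moreover, $\Delta_h\psi$ vanishes outside $\B_{C2^j}$. We integrate along the lines parallel to $\zeta$ that meet this ball, and use \eqref{max}, to obtain
\begin{equation}\label{small}
\int_{\rn}\phi\big(t|\Delta_h\psi|/C\big)\,dx\le C2^{(n-1)j+k}\sum_{I\in\mathcal D_{l-k}}\phi\big(t\,p(I)\big).
\end{equation}
Inequality \eqref{piece} follows on integrating \eqref{large} and \eqref{small} with respect to $|h|^{-n}dh$ and summing over $k$. This also completes the proof of Theorem \ref{T:main}.
\end{proof}

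\section{Sobolev embeddings}\label{S:emb}

Throughout this section $n\ge2$, $m\ge0$, and $\Phi$ is an admissible function such that $V_d^{m,\Phi}\ne\{0\}$. We study the inequality
\begin{equation}\label{emb}
\|u\|_Y\le C_Y|\nabla^mu|_\Phi\qquad\text{for every $u\in V^{m,\Phi}_d$.}
\end{equation}
A space $Y$ for which it holds with some constant $C_Y$ is called a \emph{target}. A target is \emph{optimal} in a class if it is embedded into every target from that class.

\begin{theorem}{\rm{\bf [Optimal rearrangement-invariant target space]}}\label{T:ri}
Inequality \eqref{emb} holds for a rearrangement-invariant functional $\|\cdot\|_Y$ if and only if
\begin{equation}\label{red}
\sup\big\{\|f_a\|_{\overline Y}:F_m(a)\le1\big\}<\infty .
\end{equation}
Some rearrangement-invariant space is a target if and only if
\begin{equation}\label{exist}
\sup\Big\{\int_0^1f_a\,dr:F_m(a)\le1\Big\}<\infty .
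\end{equation}
In this case, the optimal rearrangement-invariant target is the space $X$ whose associate norm is
\begin{equation}\label{assoc}
\|w\|_{X'}=\sup\Big\{\int_0^\infty f_a\,w^*\,dr:F_m(a)\le1\Big\}.
\end{equation}
\end{theorem}

The Orlicz target is determined by the functions
\begin{equation}\label{B}
\Theta(r)=\sup\{f_a(r):F_m(a)\le1\},\qquad B(t)=\frac1{|\{\Theta>t\}|}\qquad\text{for $r,t>0$,}
\end{equation}
with $B(0)=0$. The next theorem shows that $B$ is optimal among all growth functions, convex or not.

\begin{theorem}{\rm{\bf [Optimal Orlicz target space]}}\label{T:orlicz}
There exists a constant $C=C(n,m)$ such that
\begin{equation}\label{modular}
\int_{\rn}B\big(|u|/C\big)\,dx\le C\qquad\text{for every $u\in\M_d^m$ with $J_\Phi(\nabla^mu)\le1$.}
\end{equation}
If $E$ is a growth function such that $\int_{\rn}E(|u|)\,dx\le1$ for all these functions $u$, then $E(t)\le CB(Ct)$ for $t\ge0$.

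In particular, let $B_0$ be the greatest convex lower semicontinuous minorant of $B$. If $B_0\equiv0$, then no Orlicz space is a target. Otherwise, $L^{B_0}(\rn)$ is the optimal Orlicz target.
\end{theorem}

When $\Phi(\ell,\cdot)$ is convex, the infima in \eqref{W} and \eqref{U} can be evaluated. Let $\Psi$ be given by \eqref{Psi}. For measurable functions $g,w\ge0$ on $(0,\infty)$, set
\begin{gather*}
\|g\|_{L^\Psi}=\inf\Big\{\lambda>0:\int_0^\infty\Psi\Big(r,\frac{g(r)}\lambda\Big)dr\le1\Big\},\qquad
\|w\|_{(L^\Psi)'}=\sup_{\|g\|_{L^\Psi}\le1}\int_0^\infty gw\,dr,\\
T_mg(r)=\int_r^\infty g(\varrho)\,\varrho^{-1+\frac mn}\,d\varrho .
\end{gather*}

\begin{theorem}{\rm{\bf [Convex integrands]}}\label{T:convex}
Assume that $\Phi(\ell,\cdot)$ is convex for every $\ell$. If $m=0$, assume also that $\Phi(\ell,2t)\le K\Phi(\ell,t)$ for some constant $K$ and all $\ell$ and $t$. Then \eqref{emb} holds if and only if
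\begin{equation}\label{hardy}
\sup\big\{\|T_mg\|_{\overline Y}:\|g\|_{L^\Psi}\le1\big\}<\infty .
\end{equation}
The functional \eqref{assoc} is equivalent to $\|r^{\frac mn}w^{**}(r)\|_{(L^\Psi)'}$. Moreover, Theorem \ref{T:orlicz} holds with $\Theta(r)$ replaced by $\|\varrho^{-1+\frac mn}\chi_{(r,\infty)}(\varrho)\|_{(L^\Psi)'}$. The constants in the last two assertions depend only on $n$ and $m$, and on $K$ if $m=0$.
\end{theorem}

\begin{example}
Consider a superposition of functionals \eqref{frac} with different orders $\sigma_i\in(0,1)$ and different Young functions $A_i$, namely $\Phi(\ell,t)=\sum_iA_i(t\ell^{-\sigma_i})$. The sum may be infinite. With the notation of \eqref{G},
\[
\Psi(r,t)=\sum_i\frac{\overline{A_i}\big(t\,r^{-\sigma_i/n}\big)}{\sigma_i(1-\sigma_i)} .
\]
The factors $1-\sigma_i$ and $\sigma_i$ are those of the limit formulas in \cite{BBM} and \cite{MS}. The orders may accumulate at $0$ and at $1$.
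\end{example}

\begin{remark}
Neither assumption of Theorem \ref{T:convex} can be omitted. Let $m=0$. If $\Phi(\ell,t)=0$ for $t\le1$ and $\Phi(\ell,t)=\infty$ for $t>1$, then $L^\infty(\rn)$ is a target. However, $L^\Psi=L^\infty(0,\infty)$, and $T_0$ is unbounded on this space. If $\Phi(\ell,t)=\ell^{-\gamma}t^p$ with $0<p\le\gamma<1$, then $\Psi(r,t)=\infty$ for $t>0$, although characteristic functions of balls have finite energy.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:ri}]
Assume \eqref{red}. Theorem \ref{T:main}(i), applied to $u/\lambda$ with $\lambda>|\nabla^mu|_\Phi$, gives \eqref{emb}. Conversely, \eqref{emb} and Theorem \ref{T:main}(ii) give \eqref{red} for simple sequences, and hence for all sequences by \eqref{approx}.

If $Y$ is a rearrangement-invariant space, then $\int_0^1f_a\,dr$ is bounded by a multiple of $\|f_a\|_{\overline Y}$. Thus \eqref{exist} is necessary for a target to exist. Assume now \eqref{exist}. The functional \eqref{assoc} is subadditive by Hardy's lemma \cite[Chapter 2, Proposition 3.6]{BS}, since each $f_a$ is non-increasing. It is monotone and has the Fatou property. It is finite on characteristic functions of sets of finite measure by \eqref{exist}. It controls the integral of $|w|$ over any such set, because some sequence with $F_m(a)\le1$ is non-zero, by Theorem \ref{T:main}(i) and the assumption $V_d^{m,\Phi}\neq\{0\}$. Hence \eqref{assoc} is the associate norm of a rearrangement-invariant space $X$.

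By the Hardy--Littlewood inequality, $\|f_a\|_{\overline X}\le1$ whenever $F_m(a)\le1$, and so $X$ is a target. If $Y$ is another target, then \eqref{red} and H\"older's inequality give $Y'\to X'$, that is, $X\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orlicz}]
We first show that there exists $C_1=C_1(n,m)$ with the following property. If $b\in\mathcal S$ is simple, $0<M\le1$ and $F_m(b)\le M$, then
\begin{equation}\label{weak}
|\{f_b>t\}|\le C_1M\,|\{\Theta>t/C_1\}|\qquad\text{for $t>0$.}
\end{equation}
Let $u$ and $C$ be associated with $b$ as in Theorem \ref{T:main}(ii). Let $N$ be the integer part of $1/M$, and let $w$ be one half of the sum of $N$ translates of $u$ with disjoint supports. At most two translates contribute to any increment of $\nabla^mw$. Hence $J_\Phi(\nabla^mw)\le NM\le1$, by \eqref{max}. Theorem \ref{T:main}(i) implies that $w^*(r)\le C\Theta(r/C)$. Thus
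\[
|\{f_b>t\}|\le C|\{|u|>t/C\}|=\frac CN\,|\{|w|>t/(2C)\}|\le2C^2M\,|\{\Theta>t/(2C^2)\}|,
\]
which is \eqref{weak}.

Now let $F_m(a)\le1$, and set $\Lambda_\nu=\{j:2^\nu<a_j\le2^{\nu+1}\}$. For each $\nu$ such that $\Lambda_\nu\ne\emptyset$, let $j_\nu=\max\Lambda_\nu$. The set $\Lambda_\nu'=\{j_\nu\}\cup\Lambda_{\nu-1}$ is a finite interval of integers starting at $j_\nu$. Let $b^\nu$ be the simple sequence whose increments are $D_j$ for $j\in\Lambda'_\nu$, and $0$ otherwise. Then $F_m(b^\nu)\le1$ and $b^\nu_{j_\nu}>2^{\nu-1}$. Hence
\[
\{2^\nu<f_a\le2^{\nu+1}\}\subset\{f_{b^\nu}>2^{\nu-1}\}.
\]
We compare the sums \eqref{F} for $b^\nu$ and for $a$. For $j\in\Lambda_\nu'$, the $j$-th term of the former does not exceed that of the latter. For larger $j$ it vanishes. For $j<j_\nu$ it vanishes if $m\ge1$, and is at most $2^{n(j-j_\nu)}$ times the $j_\nu$-th term if $m=0$. Each integer lies in at most two of the sets $\Lambda'_\nu$, and therefore $\sum_\nu F_m(b^\nu)\le4$. We apply \eqref{weak} with $M_\nu=\max\{F_m(b^\nu),2^{-|\nu|}\}$, and obtain
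\[
\int_0^\infty B\Big(\frac{f_a}{4C_1}\Big)dr\le\sum_\nu B\Big(\frac{2^{\nu-1}}{C_1}\Big)\,|\{f_{b^\nu}>2^{\nu-1}\}|\le C_1\sum_\nu M_\nu\le7C_1 .
\]
Inequality \eqref{modular} follows via Theorem \ref{T:main}(i).

Let $E$ be as in the statement. By Theorem \ref{T:main}(ii), $E(t/C)\,|\{f_a>t\}|\le C$ for every simple $a$ with $F_m(a)\le1$. The sets $\{f_a>t\}$ are intervals with left endpoint $0$. By \eqref{approx}, the supremum of their measures is $|\{\Theta>t\}|$. Hence $E(t/C)\le CB(t)$.

Finally, $B$ is finite near $0$, since $\Theta\not\equiv0$. Thus $B_0$ either vanishes identically or is a Young function. In the latter case $L^{B_0}(\rn)$ is a target, by \eqref{modular}. If an Orlicz space $L^E(\rn)$ is a target, then the previous paragraph and the convexity of $E$ show that $E(ct)\le B(t)$ for some $c>0$ and all $t$. Hence $E(ct)\le B_0(t)$, so that $B_0\not\equiv0$ and $L^{B_0}(\rn)\to L^E(\rn)$.
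\end{proof}

\begin{proof}[Proof of Theorem \ref{T:convex}]
In this proof, constants may also depend on $K$ if $m=0$. By Jensen's inequality, the linear profile is optimal in \eqref{W}. Hence
\[
\Psi_j(t)=\sum_{k\in\Z}\phi_k\big(t\min\{1,2^{k-j}\}\big).
\]
This function is convex in $t$ and non-increasing in $j$, and
\begin{equation}\label{PsiPsi}
\Psi_j(t/2)\le\Psi(r,t)\le\Psi_j(2t)\qquad\text{if $2^{nj}\le r<2^{n(j+1)}$.}
\end{equation}
Set $F(a)=\sum_j2^{nj}\Psi_j(2^{-mj}D_j)$. We claim that
\begin{equation}\label{FF}
F(a/2)\le F_m(a)\le CF(a).
\end{equation}
For $m\ge1$ this follows from the inequalities $\Psi_j(t/2)\le U_j(t)\le\Psi_j(t)$. The first of them holds by Jensen's inequality, since $\Psi_l\ge\Psi_j$ for $l\le j$. For $m=0$, the first inequality in \eqref{FF} holds since $a_j-a_k\ge D_j$ for $k>j$. As for the second, note that $a_j-a_k\le2\max_{j\le i<k}(i-j+1)^2D_i$. By the doubling condition,
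\[
\phi_k(a_j-a_k)\le C\sum_{j\le i<k}(i-j+1)^C\phi_k(D_i),
\]
and it remains to observe that $\sum_{j\le i}2^{nj}(i-j+1)^C\le C2^{ni}$.

Assume that $F_m(a)\le1$, and let $g=2^{-mj}D_j$ on $[2^{nj},2^{n(j+1)})$. By \eqref{PsiPsi}, \eqref{FF} and convexity, $\|g\|_{L^\Psi}\le C$. Moreover, $f_a(r)\le T_mg(2^{-n}r)$.

Conversely, let $g\ge0$ be bounded and compactly supported in $(0,\infty)$, with $\|g\|_{L^\Psi}\le1$. Set $a_j=T_mg(2^{nj})$, so that $T_mg\le f_a$. The number $2^{-mj}D_j$ is at most $C$ times the mean of $g$ over $[2^{nj},2^{n(j+1)})$. Jensen's inequality, \eqref{PsiPsi} and \eqref{FF} then give $F_m(a/C)\le1$. An arbitrary $g$ is handled by monotone convergence.

Thus, up to a constant factor and a dilation, the functions $f_a$ in \eqref{red}, \eqref{assoc} and \eqref{B} can be replaced by the functions $T_mg$ with $\|g\|_{L^\Psi}\le1$. All the assertions follow, since $\int_0^\infty w^*\,T_mg\,dr=\int_0^\infty g(r)\,r^{\frac mn}w^{**}(r)\,dr$.
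\end{proof}

\section{Fractional Orlicz--Sobolev embeddings without convexity}\label{S:frac}

Let $s\in(0,\infty)\setminus\N$, $m=[s]$ and $\sigma=\{s\}$. In this section $\Phi(\ell,t)=A(t\ell^{-\sigma})$ for a growth function $A$, so that $J_\Phi$ is the functional \eqref{frac}. Constants depend only on $n$ and $s$. Let $\overline A$ and $G$ be defined by \eqref{G}. We assume that $\overline A$ is finite near $0$, whence $G(t)\to0$ as $t\to0^+$. This only excludes a trivial case: otherwise $G=\infty$ on $(0,\infty)$, and the proof below shows that $V_d^{m,\Phi}=\{0\}$. Define
\[
H(T)=\begin{cases}\displaystyle\bigg(\int_0^T\Big(\frac t{G(t)}\Big)^{\frac s{n-s}}dt\bigg)^{\frac{n-s}n}&\text{if $s<n$,}\\[10pt]
\displaystyle\sup_{0<t\le T}t\,G(t)^{-\frac sn}&\text{if $s>n$,}\end{cases}
\]
and
\[
G_{n/s}(t)=\sup\{G(T):T>0,\ H(T)<t\},
\]
where the supremum of the empty set is $0$. Thus $G_{n/s}$ is $G\circ H^{-1}$, suitably interpreted.

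\begin{theorem}{\rm{\bf [Optimal fractional embeddings for non-decreasing $A$]}}\label{T:frac}
Let $s$ and $A$ be as above. Assume that $n\ge2$, or that $n=1$ and $s<1$.

\noindent{\rm (i)} Theorems \ref{T:main}, \ref{T:ri} and \ref{T:orlicz} hold, with constants depending only on $n$ and $s$, when $F_m$ is replaced by
\[
F_{s,A}(a)=\sum_{j\in\Z}2^{nj}G\big(2^{-sj}D_j\big).
\]
{\rm (ii)} There exists $C=C(n,s)$ such that
\begin{equation}\label{fracmod}
\int_{\rn}G_{n/s}\Big(\frac{|u|}{CM^{s/n}}\Big)dx\le CM
\end{equation}
whenever $M\in(0,\infty)$, $u\in\M^m_d$ and $J_\Phi(\nabla^mu)\le M$. If $E$ is a growth function such that $\int_{\rn}E(|u|)\,dx\le1$ for every $u\in\M_d^m$ with $J_\Phi(\nabla^mu)\le1$, then $E(t)\le CG_{n/s}(Ct)$ for $t\ge0$.

\noindent{\rm (iii)} If $H=\infty$ on $(0,\infty)$, then \eqref{emb} fails for every rearrangement-invariant functional with $\|\chi_{(0,1)}\|_{\overline Y}>0$.
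\end{theorem}

\begin{remark}
Let $A$ be a Young function and let $s<n$. Then $\overline A$ is convex and $A(t/2)\le\overline A(t)\le A(t)$. Hence $G=\overline A$, and $G_{n/s}$ is equivalent to the function $A_{n/s}$ of \cite{ACPS1,ACPS2}. As in the proof of Theorem \ref{T:convex}, condition \eqref{red} amounts to the boundedness of $g\mapsto\int_r^\infty g(\varrho)\varrho^{-1+s/n}d\varrho$ from $L^A(0,\infty)$ into $\overline Y$. In the subcritical case, the optimal rearrangement-invariant target for this operator is $L(\widehat A,\frac ns)$, by \cite[Theorem B]{ACPS1}. Thus \eqref{acps} is recovered, together with its optimality, since our trial functions have compact support.
\end{remark}

\begin{example}
Let $n\ge2$ and $A(t)=t^p$, with $0<p<n/s$. If $s<1$, or if $s>1$ and $p\ge1/(1+\sigma)$, then $G(t)=t^p/p$. By the discrete Hardy inequality, $F_{s,A}(a)$ is equivalent to $\sum_j2^{(n-sp)j}a_j^p$. Therefore
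\[
\|u\|_{L^{\frac{np}{n-sp},p}(\rn)}^p\le C(n,s,p)\int_{\rn}\int_{\rn}\frac{|\nabla^mu(x)-\nabla^mu(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy\qquad\text{for $u\in\M^m_d$,}
\]
and the Lorentz quasi-norm is optimal among all rearrangement-invariant functionals. The case $n=2$, $s=\frac52$, $\frac23\le p<\frac45$ is included. If instead $s>1$ and $p<1/(1+\sigma)$, then $G\equiv0$ and no embedding holds. The threshold $\sigma=\frac1p-1$ does not depend on $n$. The exponent $\frac1p-1$ is also met in one-variable estimates for moduli of smoothness of derivatives when $p<1$, see \cite{Ko}.
\end{example}

\begin{example}
Let $s<1$ and $A(t)=\min\{t^p,1\}$, with $0<p<n/s$. Then $G_{n/s}(t)$ is equivalent to $t^{np/(n-sp)}$ near $0$, and to $\log t$ near infinity. Thus a bounded function $A$ forces the integrability of $\log_+|u|$, and no faster growth near infinity is admissible.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:frac}]
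(i) We first prove that
\begin{equation}\label{equivF}
F_{s,A}(a/4)\le F_m(a)\qquad\text{and}\qquad F_m(a/C)\le CF_{s,A}(a).
\end{equation}
We have $\sum_{k\ge j}\phi_k(t)=\frac1\sigma\overline A(2^{-\sigma j}t)$ and $W_j\ge\phi_j$. The linear profile gives
\[
W_j(t)\le\int_0^{2^{j+1}}A(2^{-j}t\,\ell^{1-\sigma})\frac{d\ell}\ell\le\frac1{1-\sigma}\overline A(2^{1-\sigma j}t).
\]
Hence
\begin{equation}\label{PsiA}
\overline A(2^{-\sigma j}t)\le\Psi_j(t)\le C\overline A(2^{1-\sigma j}t).
\end{equation}

Let $m=0$. The first inequality in \eqref{equivF} follows from \eqref{PsiA}, since $F_0(a)\ge\sum_j2^{nj}\Psi_j(D_j)$. For the second, note that $a_j-a_k\le C\max_{j\le i<k}2^{\sigma(k-i)/2}D_i$. Thus
\[
\sum_{k>j}\phi_k\Big(\frac{a_j-a_k}C\Big)\le\sum_{i\ge j}\int_{2^i}^\infty A\big(D_i(2^i\ell)^{-\sigma/2}\big)\frac{d\ell}\ell=\frac2\sigma\sum_{i\ge j}\overline A(2^{-\sigma i}D_i).
\]
We multiply by $2^{nj}$ and sum over $j$. The terms $W_j$ are controlled by \eqref{PsiA}.

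Let $m\ge1$. It suffices to show that
\begin{equation}\label{UG}
G(2^{-2-\sigma j}t)\le U_j(t)\le CG(2^{3-\sigma j}t)\qquad\text{for $t>0$.}
\end{equation}
Given $\varepsilon\in(0,1]$, choose $l\le j$ with $\varepsilon/2<2^{l-j}\le\varepsilon$, and use the single term $t_l=2^{j-l}t$ in \eqref{U}. By \eqref{PsiA}, $U_j(t)\le C\varepsilon\overline A(\varepsilon^{-1-\sigma}2^{3-\sigma j}t)$. This gives the upper bound.

For the lower bound, let $\{t_l\}$ be a competitor in \eqref{U}. Set $\varepsilon_l=2^{l-j}$, $\tau_l=2^{-\sigma l}t_l$ and $b=2^{-2-\sigma j}t$. Then $\sum_l\varepsilon_l^{1+\sigma}\tau_l\ge4b$, and the terms with $\tau_l<b$ contribute at most $2b$. Since $t\mapsto t^{1/(1+\sigma)}$ is subadditive,
\[
\sum_{\tau_l\ge b}\varepsilon_l(\tau_l/b)^{\frac1{1+\sigma}}\ge1 .
\]
By \eqref{G}, $\overline A(\tau)\ge(\tau/b)^{1/(1+\sigma)}G(b)$ for $\tau\ge b$. Hence $\sum_l\varepsilon_l\Psi_l(t_l)\ge G(b)$, and \eqref{UG} is proved.

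If $n\ge2$, then \eqref{equivF} shows that (I) and (II) hold with $F_{s,A}$ in place of $F_m$. If $n=1$, the same is true of (II), by Section \ref{S:zero}, and (I) can be verified directly. Set $a_j=u^*(2^j)$. The set $\{|u|>a_{j+1}\}$ has measure at most $2^{j+1}$, and $\ell\mapsto A(t\ell^{-s})/\ell$ is non-increasing. Thus, for every $x$,
\[
\int_\R A\Big(\frac{|u(x)-u(y)|}{|x-y|^s}\Big)\frac{dy}{|x-y|}\ge\frac2s\,\sup_j\overline A\big(2^{-sj}(|u(x)|-a_{j+1})_+\big).
\]
We integrate in $x$ and use \eqref{levels}. Since $u^*\ge a_j$ on $(2^{j-1},2^j)$, we obtain $J_\Phi(u)\ge F_{s,A}(a)$.

In every dimension, replacing $u$ by $\lambda^{-s}u(\lambda\,\cdot)$ multiplies $J_\Phi(\nabla^mu)$ by $\lambda^{-n}$. This scaling takes the place of \eqref{dil}, and yields Theorem \ref{T:main} for $F_{s,A}$. The proofs of Theorems \ref{T:ri} and \ref{T:orlicz} now apply unchanged, with $F_{s,A}$ treated like $F_m$ for $m\ge1$.

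\smallskip
(ii) Define $\Theta$ and $B$ by \eqref{B}, with $F_{s,A}$ in place of $F_m$. On $[2^{nj},2^{n(j+1)})$, the function $\Theta$ equals
\[
\Theta_j=\sup\Big\{\sum_{i\ge j}2^{si}b_i:\ \sum_i2^{ni}G(b_i)\le1\Big\},
\]
where the supremum is taken over finitely supported families $b_i\ge0$. We claim that, for $T>0$,
\begin{equation}\label{ThetaH}
\Theta_j\le CH(T)\quad\text{if $2^{nj}G(T)>1$,}\qquad\quad H(T)\le C\Theta_j\quad\text{if $2^{nj}G(T)\le1$.}
\end{equation}
If $G$ vanishes at a positive point, then $\Theta_j=H(T)=\infty$. Assume that this is not the case, and set $t_\nu=2^{-\nu}T$ and $x_\nu=t_\nu G(t_\nu)^{-s/n}$ for $\nu\ge0$. On $[t_{\nu+1},t_\nu]$ we have $x_\nu/2\le tG(t)^{-s/n}\le2x_{\nu+1}$. Hence $H(T)$ is equivalent to the norm of $\{x_\nu\}$ in $\ell^{n/(n-s)}$ if $s<n$, and in $\ell^\infty$ if $s>n$. In both cases, this norm equals
\begin{equation}\label{dual}
\sup\Big\{\sum_\nu\lambda_\nu^{s/n}x_\nu:\ \lambda_\nu\ge0\text{ finitely supported},\ \sum_\nu\lambda_\nu\le1\Big\}.
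\end{equation}

Suppose that $2^{nj}G(T)>1$, and let $\{b_i\}$ be a competitor for $\Theta_j$. Then $b_i<T$ for $i\ge j$. For $\nu\ge1$, consider the indices $i\ge j$ with $t_\nu\le b_i<2t_\nu$, and let $\lambda_\nu$ be the sum of $2^{ni}G(b_i)$ over them. Each of them satisfies $2^{ni}\le\lambda_\nu/G(t_\nu)$. Summing a geometric series, we see that they contribute at most $C\lambda_\nu^{s/n}x_\nu$ to $\sum_{i\ge j}2^{si}b_i$. This proves the first inequality in \eqref{ThetaH}.

Suppose that $2^{nj}G(T)\le1$. Then $2^{sj}T\le\Theta_j$. Let $\{\lambda_\nu\}$ be as in \eqref{dual}. If $\lambda_\nu>0$, let $i_\nu$ be the largest integer such that $2^{ni_\nu}G(t_\nu)\le\lambda_\nu$. Let $b_i$ be the largest $t_\nu$ with $i_\nu=i$, and let $b_i=0$ if there is none. Then $\sum_i2^{ni}G(b_i)\le1$, and
\[
2^{-s}\sum_\nu\lambda_\nu^{s/n}x_\nu\le\sum_{\lambda_\nu>0}2^{si_\nu}t_\nu\le2\sum_{i\ge j}2^{si}b_i+2^{sj+1}T\le4\Theta_j .
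\]
This proves the second inequality in \eqref{ThetaH}.

We now compare $B$ with $G_{n/s}$. Let $t>0$. If $H(T)<t$, then $|\{\Theta>Ct\}|\le2^n/G(T)$, by \eqref{ThetaH}. Hence
\begin{equation}\label{GB}
G_{n/s}(t)\le2^nB(Ct).
\end{equation}
Conversely, assume that $2^{nj}G_{n/s}(t)\le1$, and let $T_0$ be the supremum of the set $\{T>0:H(T)<t\}$. Then $T_0<\infty$. Indeed, otherwise both $G$ and $H$ would be bounded, which is impossible by the definition of $H$. Take $T=T_0/2$ if $T_0>0$, and take $T>0$ sufficiently small if $T_0=0$. Since $H(4T)\le4H(T)$, in both cases $H(T)\ge t/4$ and $2^{nj}G(T)\le1$. By \eqref{ThetaH}, $\Theta_j>t/C$. As this holds for every such $j$,
\begin{equation}\label{BG}
B(t/C)\le G_{n/s}(t).
\end{equation}
Inequality \eqref{fracmod} with $M=1$, and the assertion about $E$, follow from Part (i), \eqref{GB} and \eqref{BG}. The case of an arbitrary $M$ follows by scaling, with $\lambda=M^{1/n}$.

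\smallskip
(iii) The second inequality in \eqref{ThetaH}, with $j=0$ and $T$ small, gives $\Theta_0=\infty$. Since $f_a\ge a_0\chi_{(0,1)}$, condition \eqref{red} fails.
\end{proof}

\end{document}
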